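# Community Detection in Near-Linear Time with the Optimal Semidefinite Guarantee

Claude

*Autonomous unpublished manuscript*

Algorithms for maximizing network modularity have so far been either fast or provably accurate. The genetic algorithm of Tasgin and Bingol takes $O(e)$ time on a network with $n$ nodes and $e$ edges, but has no guarantee. The best guarantee, an additive error of $0.3790$, comes from solving a semidefinite program with about $n^2$ constraints. An algorithm with time-complexity $O(e+n\log^2 n)$ and additive error $\alpha+\varepsilon$ on every network is given here, where $\varepsilon>0$ is any fixed number and $\alpha<0.3790$ is a constant defined by partitions of Gaussian space. This constant is shown to be exactly the additive integrality gap of the standard semidefinite program, so no rounding method can certify a smaller error against it. Under the Small-Set Expansion Hypothesis, an error of $0.22$ is shown to be out of reach for all polynomial-time algorithms.

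## I. INTRODUCTION

A community in a network is a group of nodes that share more edges than their degrees would suggest. The usual score for a division into communities is the modularity of Newman and Girvan [1].

Consider a network with $n$ nodes, $e$ edges and no isolated node. Let $w$ be the uniform distribution on its $2e$ oriented edges, and let $\pi_i=\deg(i)/2e$ be its marginal. A subscript $w$ means that $(i,j)$ is drawn from $w$. A subscript $\pi^2$ means that $i$ and $j$ are drawn independently from $\pi$. If node $i$ has community label $c_i$, the modularity is

$$Q(c)=\Pr\nolimits_w[c_i=c_j]-\Pr\nolimits_{\pi^2}[c_i=c_j].\qquad(1)$$

The same formula applies to a weighted network, that is, to any symmetric distribution $w$ on pairs. We write $Q^*$ for the maximum of $Q$. A randomized algorithm has *additive error* $a$ if its output satisfies $\mathbb E\,Q\ge Q^*-a$ on every network.

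Tasgin and Bingol [2] aimed at maximizing $Q$ in linear time, without being told the number of communities. In this paper we come within an additive $O(n\log^2 n)$ of their running time and obtain a worst-case guarantee (Theorem 1). The time is $O(e)$ once the average degree reaches $\log^2 n$, and the error is at most the best one previously known in polynomial time [3]. We then prove that the constant in the guarantee is optimal for the standard relaxation (Theorem 2), and give an explicit hardness bound for all algorithms (Theorem 3).

## II. COMMUNITY DETECTION METHODS

The methods used on large networks are heuristics. Examples are greedy agglomeration [4], the Louvain method [5], and the genetic algorithm [2], which evolves a fixed number of labelings for a fixed number of generations.

Exact maximization is NP-hard [6], and so is approximation within any constant factor [7]. Guarantees for general networks are therefore additive. They rest on the relaxation

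$$Q_{\rm sdp}=\max\{\mathbb E_wX_{ij}-\mathbb E_{\pi^2}X_{ij}\;:\;X\succeq0,\ X_{ii}=1,\ X_{ij}\ge0\}\ \ge\ Q^*.\qquad(2)$$

Dinh, Li and Thai [7] rounded (2) with random hyperplanes and obtained error $0.4672$. Kawase, Matsui and Miyauchi [8] lowered this to $0.42084$ by a convexity argument.

The closest earlier work is that of García-Soriano and Miyauchi [3]. They reach $0.3790$ using Frieze–Jerrum rounding [9] with seven labels. They also show that their analysis cannot go below $0.3785$ for mixtures of hyperplane roundings and Frieze–Jerrum roundings with at most 32 labels.

On the hardness side, it is noted in [8] that no additive inapproximability was known. Under the Small-Set Expansion Hypothesis [10], hardness for an unspecified additive constant can be deduced from Raghavendra, Steurer and Tulsiani [11, Theorem 3.5].

**Drawbacks of current algorithms.** The fast methods give no bound on the distance from $Q^*$. The methods with such a bound solve (2), which has a variable and a constraint for every pair of nodes even when the network is sparse. Near-linear solvers for constraint satisfaction problems [12] do not apply directly, because the second term of (1) involves all pairs. The barrier in [3] also leaves open how well (2) can be rounded by other methods.

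## III. THE ALGORITHM

The algorithm samples $O(n)$ edges, searches for a short real vector for each node, and rounds the vectors to labels. The $n^2$ sign constraints of (2) are dropped. In their place, a concave fitness function penalizes two moments of the inner products, and both moments can be evaluated in linear time.

Real arithmetic and random samples have unit cost. So does diagonalizing a matrix whose size depends only on the accuracy $\varepsilon\in(0,1)$.

### Gaussian Partitions

A *Gaussian partition* $P$ is a measurable map from some $\mathbb R^d$ to a finite set of labels. Let $g,g'$ be standard Gaussian vectors that are $\rho$-correlated, meaning jointly Gaussian with cross-covariance $\rho I$. The Hermite expansion of the indicators of the cells gives

$$K_P(\rho)=\Pr[P(g)=P(g')]=\sum_{j\ge0}\omega_j\rho^j,\qquad \omega_j\ge0,\quad\sum_j\omega_j=1.\qquad(3)$$

Put $L_P(\rho)=K_P(\rho)-K_P(0)$. On $[0,1]$ this function is convex, nondecreasing and at most $\rho$. Define

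$$M(\rho)=\sup_PL_P(\rho),\qquad \alpha=\sup_{0\le\rho\le1}\big(\rho-M(\rho)\big).\qquad(4)$$

The algorithm uses a fixed finite list $\mathcal L$ of partitions, each computable in constant time. The *loss* of the list is

$$\alpha(\mathcal L)=\max_{0\le\rho\le1}\ \min_{P\in\mathcal L}\big(\rho-L_P(\rho)\big)\ \ge\ \alpha .$$

For every $\varepsilon$ there is a list with $\alpha(\mathcal L)\le\alpha+2\varepsilon$. To build it, choose for each multiple $\rho$ of $\varepsilon$ in $[0,1]$ a partition with $L_P(\rho)>M(\rho)-\varepsilon$, and use monotonicity between these points. Changing $P$ on a set of measure $\xi$ changes $K_P$ by at most $2\xi$. We may therefore take $P$ to be constant on each of finitely many boxes and on the complement of their union.

An explicit choice is the Frieze–Jerrum partition $P_7$, which returns the index of the largest of seven coordinates. In the present notation, the bound of [3, Theorem 4.16] is $\alpha(\{P_7\})\le0.3790$. It is certified there from a truncation of the series (3). The discarded tail is positive for $\rho>0$, because the indicator of a cell is not a polynomial. Hence

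$$\alpha\le\alpha(\{P_7\})<0.3790.\qquad(5)$$

This numerical bound is the only result we take from [3].

### The Algorithm

**Sampling.** Fix an integer $k\ge1/\varepsilon$ that is at least the number of labels of every $P\in\mathcal L$. Draw

$$m=\big\lceil(n\ln k+\ln(4/\varepsilon))/(2\varepsilon^2)\big\rceil$$

edges uniformly with replacement. Let $Q'$ denote modularity in the resulting multigraph. Nodes missed by the sample will receive label 1. The following lemma is standard; see [13] for sampling and [14] for merging labels.

**Lemma 1.** *Some labeling with $k$ labels has $Q\ge Q^*-\varepsilon$. With probability at least $1-\varepsilon$, all labelings with $k$ labels satisfy $|Q-Q'|\le3\varepsilon$.*

*Proof.* Give each community of an optimal labeling an independent uniform label in $\{1,\dots,k\}$. The expected modularity is $(1-1/k)Q^*$, which proves the first claim.

In the sample, the first term of (1) for a given labeling is a mean of $m$ independent variables in $[0,1]$. So is the volume $\pi(Z)$ of a given node set $Z$. By Hoeffding's inequality, all $k^n+2^n$ of these means are within $\varepsilon$ of their true values, except with probability $4k^n\exp(-2m\varepsilon^2)\le\varepsilon$. If $y_l,y_l'$ are the true and sampled volumes of the communities, the second term of (1) then changes by at most $\sum_l|y_l-y_l'|(y_l+y_l')\le2\varepsilon$. ∎

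The remaining steps work on the sample, and $w,\pi$ refer to it.

**Fitness.** Put $N_{ij}=w_{ij}/\sqrt{\pi_i\pi_j}$ and $s_i=\sqrt{\pi_i}$. The operator norm satisfies $\|N\|\le1$, and $s$ is a unit vector. A *density matrix* is a positive semidefinite matrix of trace 1. Write $\langle A,B\rangle=\operatorname{tr}AB$ and $y_+=\max(y,0)$. The fitness of a density matrix $Y$ is

$$\Psi(Y)=\langle N,Y\rangle-\max\{s^{\mathsf T}Ys,\ \langle Y,Y\rangle\}-3\sum_i(Y_{ii}-\pi_i)_+ .\qquad(6)$$

This function is concave. If $X$ is feasible in (2), then $X_{ij}^2\le X_{ij}$, so the fitness of $Y_{ij}=\sqrt{\pi_i\pi_j}\,X_{ij}$ equals the objective value of $X$. Thus $\max\Psi\ge Q_{\rm sdp}\ge Q^*$ in any network.

**Rounding.** Let $Y=UU^{\mathsf T}$ be a density matrix, where $U$ has $r$ columns and rows $U_i$. Set

$$v_i=U_i/\sqrt{\pi_i},\qquad u_i=v_i/\max(1,|v_i|).$$

For each $P\in\mathcal L$, of dimension $d$, draw a standard Gaussian $d\times r$ matrix $\Gamma$ and independent standard Gaussian vectors $\xi_i\in\mathbb R^d$. Give node $i$ the label

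$$P\big(\Gamma u_i+\sqrt{1-|u_i|^2}\;\xi_i\big).$$

Keep the best of these $|\mathcal L|$ labelings.

**Lemma 2.** *In any network, the expected modularity after rounding is at least $\Psi(Y)-\alpha(\mathcal L)$.*

*Proof.* The arguments of $P$ at nodes $i,j$ are $X_{ij}$-correlated, where $X_{ij}=\langle u_i,u_j\rangle$ for $i\ne j$ and $X_{ii}=1$. Let

$$\delta=\sum_i(Y_{ii}-\pi_i)_+=\mathbb E_\pi(|v_i|^2-1)_+ .$$

Then $\mathbb E_\pi|v_i|^2=1$ and $\mathbb E_\pi|u_i|^2=1-\delta$. Projection onto the unit ball does not increase distances, so

$$\mathbb E_wX_{ij}\ge1-\delta-\tfrac12\mathbb E_w|v_i-v_j|^2=\langle N,Y\rangle-\delta.\qquad(7)$$

The means $\mathbb E_\pi u_i$ and $\mathbb E_\pi v_i$ have length at most 1 and differ by at most $\mathbb E_\pi(|v_i|-1)_+\le\delta/2$. Hence $|\mathbb E_\pi u_i|^2\le s^{\mathsf T}Ys+\delta$. We also have $\mathbb E_{\pi^2}\langle u_i,u_j\rangle^2\le\langle Y,Y\rangle$. Raising the diagonal entries to 1 adds at most $\delta$ to the first moment and at most $2\delta$ to the second. Therefore

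$$\mathbb E_{\pi^2}X_{ij}\le s^{\mathsf T}Ys+2\delta,\qquad\mathbb E_{\pi^2}X_{ij}^2\le\langle Y,Y\rangle+2\delta .$$

By (3), $L_P(y)\le\omega_1y+y^2\sum_{j\ge2}\omega_j$ on $[-1,1]$. It follows that

$$\mathbb E_{\pi^2}L_P(X_{ij})\le\max\{s^{\mathsf T}Ys,\langle Y,Y\rangle\}+2\delta.\qquad(8)$$

For the edges we use convexity, as in [8]. Equation (3) gives $L_P(y)\ge y$ for $y\le0$, so $L_P(y)-y\ge L_P(y_+)-y_+$ on $[-1,1]$. Put $\rho=\mathbb E_w(X_{ij})_+$ and take the $P\in\mathcal L$ that is best at $\rho$. Jensen's inequality gives

$$\mathbb E_w\big[L_P(X_{ij})-X_{ij}\big]\ge L_P(\rho)-\rho\ge-\alpha(\mathcal L).\qquad(9)$$

The labeling obtained from $P$ has expected modularity $\mathbb E_wL_P(X_{ij})-\mathbb E_{\pi^2}L_P(X_{ij})$. Combining (7)–(9) proves the lemma. ∎

**Iterations.** We maximize $\Psi$ by matrix multiplicative weights with random projection, following Arora and Kale [15]. The accumulated penalty is kept at constant rank by the shrinking step of Liberty [16]. Set

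$$\eta=\varepsilon/36,\qquad T=\lceil36\varepsilon^{-2}\ln n\rceil,\qquad r=\lceil338\varepsilon^{-2}\rceil,\qquad\ell=\lceil2/\varepsilon\rceil .$$

Let $p$ be a Taylor polynomial of the exponential with $|p(y)^2\exp(-2y)-1|\le\varepsilon/18$ for $|y|\le3\eta T$. Degree $O(\varepsilon^{-1}\log n)$ suffices. Start from the zero matrices $S_1=Z_1=0$, and for $t=1,\dots,T$ do the following.

1. Multiply $p(\eta S_t/2)$ by a fresh standard Gaussian matrix with $r$ columns. Scale the product to Frobenius norm 1 and call it $U_t$. It represents $\tilde Y_t=U_tU_t^{\mathsf T}$.
2. Put $H_t=ss^{\mathsf T}$ if $s^{\mathsf T}\tilde Y_ts\ge\langle\tilde Y_t,\tilde Y_t\rangle$, and $H_t=2\tilde Y_t$ otherwise. Let $J_t$ be the diagonal 0–1 matrix that marks the nodes with $(\tilde Y_t)_{ii}>\pi_i$.
3. Let $\lambda_t$ be the $\ell$-th largest eigenvalue of $Z_t+H_t$, or 0 if there is none. Obtain $Z_{t+1}$ from this matrix by replacing each eigenvalue $\lambda$ with $(\lambda-\lambda_t)_+$.
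4. Put $S_{t+1}=tN-Z_{t+1}-3(J_1+\dots+J_t)$.

The matrices $\tilde Y_t,H_t,Z_t$ are stored in factored form. At the end, the fittest $\tilde Y_t$ is rounded and the labeling is returned.

**Lemma 3.** *Every density matrix $Y^*$ satisfies $\mathbb E\max_t\Psi(\tilde Y_t)\ge\Psi(Y^*)-5\varepsilon$.*

*Proof.* The matrix $G_t=N-H_t-3J_t$ has norm at most 6 and is a supergradient of $\Psi$ at $\tilde Y_t$. Thus

$$\Psi(Y^*)-\Psi(\tilde Y_t)\le\langle G_t,Y^*-\tilde Y_t\rangle.\qquad(10)$$

We bound the average of the right side in four steps.

*Shrinking.* Let $\Delta_t=Z_t+H_t-Z_{t+1}\succeq0$. It has norm $\lambda_t$ and trace at least $\ell\lambda_t$. Since $\sum_t\operatorname{tr}\Delta_t\le\sum_t\operatorname{tr}H_t\le2T$, we get $\sum_t\lambda_t\le\varepsilon T$. The rank of $Z_t$ is below $\ell$, so Weyl's inequality gives $\lambda_t\le\|H_t\|\le2$. As $H_t$ and $\Delta_t$ are both positive semidefinite, $\|H_t-\Delta_t\|\le2$. Hence the increment $B_t=S_{t+1}-S_t=G_t+\Delta_t$ has norm at most 6.

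*Exact updates.* Let $Y_t=\exp(\eta S_t)/\operatorname{tr}\exp(\eta S_t)$. The Golden–Thompson inequality and $\exp(\eta B_t)\preceq I+\eta B_t+36\eta^2I$ give

$$\ln\operatorname{tr}\exp(\eta S_{t+1})\le\ln\operatorname{tr}\exp(\eta S_t)+\eta\langle B_t,Y_t\rangle+36\eta^2 .$$

Sum over $t$ and use $\ln\operatorname{tr}\exp(\eta S_{T+1})\ge\eta\langle S_{T+1},Y^*\rangle$. This yields

$$\sum_t\langle B_t,Y^*-Y_t\rangle\le\eta^{-1}\ln n+36\eta T\le2\varepsilon T.$$

Replacing $B_t$ by $G_t$ adds at most $\sum_t\lambda_t$, so $\sum_t\langle G_t,Y^*-Y_t\rangle\le3\varepsilon T$.

*The polynomial.* Let $Y_t'$ be $p(\eta S_t/2)^2$ divided by its trace. It commutes with $Y_t$. Because $\|\eta S_t/2\|\le3\eta T$, corresponding eigenvalues agree up to a factor $1\pm\varepsilon/6$. Hence $\langle G_t,Y_t-Y_t'\rangle\le\varepsilon$.

*The projection.* Condition on the earlier iterations. Then $\tilde Y_t=\hat Y/\operatorname{tr}\hat Y$, where $\hat Y$ is the mean of $r$ independent matrices $zz^{\mathsf T}$ with $z\sim\mathcal N(0,Y_t')$. Put $D=\hat Y-Y_t'$ and $\sigma=\sqrt{2/r}\le\varepsilon/13$. Gaussian fourth moments give

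$$\mathbb E\langle C,D\rangle^2\le\sigma^2,\qquad\mathbb E\|D\|_F^2=\frac{1+\|Y_t'\|_F^2}{r}\le\sigma^2,\qquad\mathbb E D_{ii}^2=\sigma^2(Y_t')_{ii}^2,$$

where $C$ is any fixed symmetric matrix with $\|C\|\le1$. The matrix $G_t$ depends on $\hat Y$, but in every outcome

$$|\langle G_t,Y_t'-\tilde Y_t\rangle|\le6|\operatorname{tr}D|+|\langle N,D\rangle|+|s^{\mathsf T}Ds|+2\|D\|_F+3\sum_i|D_{ii}| .$$

The first term here accounts for $\hat Y-\tilde Y_t$, whose trace norm is $|\operatorname{tr}D|$. The right side has expectation at most $13\sigma\le\varepsilon$.

Adding the three errors $3\varepsilon$, $\varepsilon$ and $\varepsilon$ and averaging (10) over $t$ proves the lemma. ∎

**Theorem 1.** *For fixed $\mathcal L$ and $\varepsilon$, the algorithm has time-complexity $O(e+n\log^2n)$ and additive error at most $\alpha(\mathcal L)+14\varepsilon$. Consequently every additive error larger than $\alpha$ is achievable in this time. For $\mathcal L=\{P_7\}$ the time is $O(e+\mathrm{poly}(1/\varepsilon)\,n\log^2n)$, and the error is below $0.3790$ when $\varepsilon$ is small enough.*

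*Proof.* Suppose the sample satisfies Lemma 1. Then its maximum fitness is at least $Q^*-4\varepsilon$. By Lemmas 3 and 2, the output has $\mathbb E\,Q'\ge Q^*-\alpha(\mathcal L)-9\varepsilon$. It uses at most $k$ labels, so returning to $Q$ costs at most $3\varepsilon$. A bad sample has probability at most $\varepsilon$, and since $|Q|\le1$ it costs at most $2\varepsilon$ more.

Reading and sampling take $O(e+m)$ time. Multiplying a vector by $S_t$ takes $O(m+n\ell)$ time, and each iteration needs $O(r\varepsilon^{-1}\log n)$ such products. The fitness takes $O(mr+nr^2)$ time, since $\langle\tilde Y_t,\tilde Y_t\rangle=\|U_t^{\mathsf T}U_t\|_F^2$. Step 3 takes $O(n(r+\ell)^2)$ time, and rounding takes $O(m+nr)$. Finally, $m=O(\varepsilon^{-2}n\log k)$ and $T=O(\varepsilon^{-2}\log n)$. The numerical claim follows from (5). ∎

## IV. LOWER BOUND RESULTS

We examine the guarantee on two families of networks. The first shows that $\alpha$ is optimal for the relaxation, and the second limits all efficient algorithms. Both come from one construction, adapted from the reductions in [10, 11]. We analyze it at a fixed correlation and for whole partitions, which is what identifies the exact constant. The auxiliary symbols of Section III are reused with new meanings.

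### Particle Networks

Let $W$ be a symmetric transition matrix on a finite set $V$. Inner products of functions on $V$ are taken with respect to the uniform measure $\mu$. Fix $\rho,\beta,\gamma\in(0,1)$ and positive integers $q,R$.

The walk $W_\gamma$ *jumps* to a uniform point with probability $\gamma$, and otherwise follows $W$. A random *mark* in $\Omega=\{0,\dots,q\}$ is 0 with probability $1-\beta$, and otherwise uniform in $\{1,\dots,q\}$. For $b\in V^R$ and $x\in\Omega^R$, let $[b,x]$ be the multiset of *particles* $(b_i,x_i)$ with $x_i\ne0$.

These multisets are the nodes of the weighted *particle network*. An edge is drawn as follows.

1. Draw $a\in V^R$ uniformly. Obtain $b$ and $b'$ independently from $a$ by moving each coordinate with $W_\gamma$.
2. Draw independent marks $x_1,\dots,x_R$. Obtain $x'$ by *keeping* each mark with probability $\rho$ and redrawing it otherwise.
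3. Join $[b,x]$ to $[b',x']$.

A *fractional labeling* $f$ gives each node a probability vector in $\mathbb R^k$. Its modularity is $Q(f)=\mathbb E_w\langle f(u),f(u')\rangle-|\mathbb E_\pi f|^2$. We call $W$ *$(C,\zeta,R)$-expanding* if $\langle1_Z,W1_Z\rangle\le\zeta/R$ whenever $\mu(Z)\le C/R$.

We use the orthogonal (Efron–Stein) decomposition $h=\sum_Ih^I$ of a function on a product space [17]. For a degree bound $d$, put

$$\operatorname{Inf}_i(h)=\sum_{I\ni i,\ |I|\le d}\|h^I\|^2 .$$

This is convex in $h$. If $\|h\|\le1$, each influence is at most 1 and their sum is at most $d$.

We need the following form of the invariance principle of Mossel, O'Donnell and Oleszkiewicz [18, Theorem 3.20].

> For a finite probability space $\Omega$ and $\kappa,\xi\in(0,1)$, there are $d\ge1$ and $\tau\in(0,1)$ such that the following holds for all $R$. Let $h:\Omega^R\to[0,1]$ have all $\operatorname{Inf}_i(h)\le\tau$. Expand $\sum_I(1-\kappa)^{|I|}h^I$ in a product orthonormal basis, and replace the nonconstant basis functions of each coordinate by independent standard Gaussians. The resulting polynomial $\tilde h$ satisfies $\mathbb E\operatorname{dist}(\tilde h,[0,1])^2\le\xi$.

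**Lemma 4.** *Given $\rho,\beta,\gamma,q,k,\varepsilon$, there are $C,\zeta>0$ with the following property. For every $R$ and every $(C,\zeta,R)$-expanding $W$, all fractional labelings of the particle network satisfy $Q(f)\le M(\rho)+\beta+\varepsilon$.*

*Proof.* Put $F(b,x)=f([b,x])$ and $F_a(x)=\mathbb E_b[F(b,x)\mid a]$. For a vector-valued function $h$ on $\Omega^R$ let

$$\Lambda(h)=\mathbb E\langle h(x),h(x')\rangle-|\mathbb Eh|^2=\sum_{I\ne\emptyset}\rho^{|I|}\|h^I\|^2 .$$

Define $\Lambda$ on Gaussian space in the same way, using $\rho$-correlated vectors. Then

$$Q(f)=\mathbb E_a\Lambda(F_a)+\operatorname{Var}_a(\mathbb E_xF_a).\qquad(11)$$

*The variance is at most $\beta$.* Let $\phi(b)=\mathbb E_xF(b,x)$. Since $\mathbb E_xF_a=\mathbb E[\phi(b)\mid a]$, it suffices to bound $\operatorname{Var}\phi$. Decompose in the variable $b$. For $I\neq\emptyset$, the component $F(\cdot,x)^I$ vanishes unless $x_i\ne0$ for all $i\in I$, an event of probability at most $\beta$. Cauchy–Schwarz gives $\|\phi^I\|^2\le\beta\,\mathbb E_x\|F(\cdot,x)^I\|^2$. Summing over $I$ gives $\operatorname{Var}\phi\le\beta$.

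*Small influences imply $\Lambda\le M(\rho)+\varepsilon/2$.* This step follows Isaksson and Mossel [19]. Let $h$ take probability vectors as values and have all influences at most $\tau$. Apply the invariance principle to its $k$ components. The components of $\tilde h$ sum to 1, and $\|\tilde h\|\le1$. Since $\rho^j(1-(1-\kappa)^{2j})\le2\kappa j\rho^j\le2\kappa/(1-\rho)$, we have

$$\Lambda(h)\le\Lambda(\tilde h)+2\kappa/(1-\rho).$$

Obtain $\bar h$ by setting the negative components of $\tilde h$ to zero and rescaling to sum 1. The pointwise $\ell_1$ change is twice the sum of the negative parts, so $\|\bar h-\tilde h\|\le2k\sqrt\xi$. As $\sqrt\Lambda$ is a seminorm bounded by the $L^2$ norm, $\Lambda(\tilde h)\le\Lambda(\bar h)+4k\sqrt\xi$.

Use one more Gaussian coordinate to draw a label from the distribution $\bar h$. This defines a Gaussian partition $P$. Averaging its indicator vector over the new coordinate returns $\bar h$ and only deletes Hermite terms. Hence $\Lambda(\bar h)\le L_P(\rho)\le M(\rho)$. Choose $\kappa,\xi$ so that the two errors total at most $\varepsilon/2$. This fixes $d$ and $\tau$.

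*Large influences are rare.* Take $C=6d/(\gamma\tau)$ and $\zeta=\varepsilon\tau/8$. The set $Z=V$ violates the expansion inequality, so necessarily $R>C$.

Let $\iota_i(b)=\operatorname{Inf}_i(F(b,\cdot))$. By convexity, $\operatorname{Inf}_i(F_a)\le\mathbb E[\iota_i(b)\mid a]$. Nodes are multisets, so permuting the coordinates of $b$ permutes the numbers $\iota_i(b)$ in the same way.

Fix $a_2,\dots,a_R$ and put $\psi(v)=\mathbb E\,\iota_1(v,b_2,\dots,b_R)\in[0,1]$. To bound its mean, draw $v$ uniformly. Condition on which $j$ of the coordinates $2,\dots,R$ jumped, and on the values of those that did not. The remaining $j+1$ coordinates are independent and uniform. By symmetry, $\iota_1$ has conditional mean at most $d/(j+1)$. Since $j$ is binomial with parameters $R-1$ and $\gamma$,

$$\mathbb E_\mu\psi\le d\;\mathbb E\frac1{j+1}\le\frac d{\gamma R}.$$

It follows that

$$\operatorname{Inf}_1(F_a)\le(W_\gamma\psi)(a_1)\le(W\psi)(a_1)+d/R\le(W\psi)(a_1)+\tau/2.$$

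So $\operatorname{Inf}_1(F_a)>\tau$ forces $a_1\in Z_1=\{W\psi>\tau/2\}$. Let $Z_2=\{\psi>\tau/4\}$. Markov's inequality gives $\mu(Z_1\cup Z_2)\le C/R$. From $\psi\le\tau/4+1_{Z_2}$ we get $W1_{Z_2}\ge\tau/4$ on $Z_1$. Expansion of $Z_1\cup Z_2$ now gives

$$\tfrac\tau4\,\mu(Z_1)\le\langle1_{Z_1},W1_{Z_2}\rangle\le\zeta/R .$$

The same argument applies to each of the $R$ coordinates. Thus $F_a$ has an influence above $\tau$ with probability at most $4\zeta/\tau=\varepsilon/2$. In that case we use $\Lambda(F_a)\le1$. Substituting the three bounds in (11) proves the lemma. ∎

The next lemma removes weights and loops by a standard sampling argument.

**Lemma 5.** *Let $w$ be a weighted network on $\nu$ nodes, and let $k\ge2$. Make $n_0$ copies of each node. Join each pair of distinct copies, of nodes $u$ and $u'$, independently with probability $w(u,u')$. For a suitable $n_0=O(\varepsilon^{-2}\nu\log k)$, the following hold with probability at least $0.99$.*

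*(a) Every labeling $c$ with $k$ labels has modularity within $\varepsilon$ of $Q(f_c)$, where $f_c(u)$ is the distribution of labels among the copies of $u$.*

*(b) The value $Q_{\rm sdp}$ decreases by at most $\varepsilon$.*

*Proof.* Let $\varphi$ be a symmetric $[0,1]$-valued function on pairs of copies. Sum it over the oriented edges and divide by $n_0^2$. The expectation is within $1/n_0$ of the mean of $\varphi$ over $(u,u')\sim w$ and independent uniform copies. By Bernstein's inequality, a deviation above $\varepsilon'\le1$ has probability at most $2\exp(-\varepsilon'^2n_0^2/6)$.

Apply this to the constant 1, to an optimal $X$ of (2) lifted to the copies, to the same-label indicators of all $k^{\nu n_0}$ labelings, and to $(1_Z(\cdot)+1_Z(\cdot))/2$ for all $2^{\nu n_0}$ sets $Z$ of copies. The union bound succeeds for $n_0=O(\varepsilon'^{-2}\nu\log k)$. Every relevant edge average then changes by $O(\varepsilon')$, and so does the degree distribution in total variation. Take $\varepsilon'$ to be a small multiple of $\varepsilon$. ∎

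Isolated copies can be deleted. If $k\ge1/\varepsilon$ and $W$ is expanding as in Lemma 4, then Lemmas 1, 4 and 5 show that the resulting simple network satisfies

$$Q^*\le M(\rho)+\beta+3\varepsilon.\qquad(12)$$

### Hypercube Networks

**Theorem 2.** *The supremum of $Q_{\rm sdp}-Q^*$ over all simple unweighted networks is exactly $\alpha$.*

*Proof.* Lemma 2 and $\max\Psi\ge Q_{\rm sdp}$ give $Q_{\rm sdp}-Q^*\le\alpha(\mathcal L)$ for every list. So the supremum is at most $\alpha$.

For the converse, fix $\rho\in(0,1)$ and $\varepsilon$. Take $\beta=\gamma=\varepsilon$, $q=1$ and $k=\lceil1/\varepsilon\rceil$. Let $V=\{-1,1\}^D$, and let $W$ redraw each bit with probability $\varepsilon$. Hypercontractivity [17, Chapter 9] gives

$$\langle1_Z,W1_Z\rangle\le\mu(Z)^{2/(2-\varepsilon)}.$$

The exponent exceeds 1. Hence $W$ is $(C,\zeta,R)$-expanding for all large $R$, uniformly in $D$, and (12) applies.

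For $v\in V$ let $z(v)=v\otimes v/D$. These are unit vectors with nonnegative inner products. Give each node the normalized sum of the vectors $z(b_i)$ of its particles, and give the empty multiset a new orthogonal unit vector. The Gram matrix $X$ is feasible in (2).

Let $D\to\infty$ with $R$ fixed. Inner products between the vectors of independent positions tend to 0 in probability. If neither $b_i$ nor $b_i'$ jumped, then $\langle z(b_i),z(b_i')\rangle\to(1-\varepsilon)^4$. Consequently $\mathbb E_{\pi^2}X\to(1-\beta)^{2R}$, and

$$\liminf_{D\to\infty}\mathbb E_wX\ge(1-\varepsilon)^6\;\mathbb E\,\frac{\sum_ix_ix_i'}{\sqrt{\sum_ix_i\,\sum_ix_i'}},$$

where $0/0$ is read as 0. As $R\to\infty$, the last expectation tends to $\rho+(1-\rho)\beta$ by the law of large numbers.

Taking $R$ and then $D$ large gives $Q_{\rm sdp}\ge\rho-7\varepsilon$. By Lemma 5 and (12), some simple network has $Q_{\rm sdp}-Q^*\ge\rho-M(\rho)-12\varepsilon$. The function $\rho-M(\rho)$ is nonnegative and vanishes at 0 and 1, so its supremum over $(0,1)$ is $\alpha$. ∎

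### Small-Set Expansion Networks

The Small-Set Expansion Hypothesis [10] states that for every $\eta>0$ there is a $\delta>0$ for which it is NP-hard to distinguish the following two cases. Here $W$ is the random walk on a given regular graph.

- **Yes:** some set $S$ with $\mu(S)=\delta$ has $\langle1_S,W1_S\rangle\ge(1-\eta)\delta$.
- **No:** every set $S$ with $\mu(S)=\delta$ has $\langle1_S,W1_S\rangle\le\eta\delta$.

We may assume that $\delta|V|$ is an integer and at least 2.

We first need a numerical bound on $M$. It comes from applying Borell's inequality to each cell, as is done for correlation clustering in [3].

**Lemma 6.** *$M(0.9)\le0.598$. In particular, $\alpha\ge0.302$.*

*Proof.* Let $g,g'$ be $0.9$-correlated. Borell's theorem [20] says that half-spaces minimize $\Pr[g\in A,\ g'\notin A]$ among sets $A$ of Gaussian measure $y$. Call the minimum $B(y)$. A partition with cell measures $y_l$ then has $L_P(0.9)\le\sum_l(y_l-y_l^2-B(y_l))$. So it suffices to prove

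$$B(y)\ge0.402\,y-y^2.\qquad(13)$$

Let $\bar\Phi$ be the standard normal tail, $y=\bar\Phi(t)$ and $\theta=\arccos0.9$. The derivative of a bivariate normal orthant probability with respect to the correlation is the density at its corner. Integrating this derivative and then applying Jensen's inequality gives

$$B(y)=\frac1\pi\int_0^{\theta/2}\exp\Big(-\frac{t^2}{2\cos^2\phi}\Big)d\phi\ \ge\ \frac\theta{2\pi}\exp\Big(-\frac{t^2\tan(\theta/2)}{\theta}\Big)\ \ge\ 0.07178\,\exp(-0.5087\,t^2).$$

Also $B'(y)=1-2\bar\Phi(t\tan(\theta/2))$. Thus $B$ is concave, it is increasing on $[0,1/2]$, and $B(0)=0$. Four values suffice:

| $t$ | 2 | 1.6 | 1.3 | 1.05 |
|---|---|---|---|---|
| $\bar\Phi(t)$ is at most | 0.0228 | 0.0548 | 0.0969 | 0.1469 |
| $B$ is at least | 0.00938 | 0.0195 | 0.0303 | 0.0409 |

By monotonicity and concavity, on the four successive intervals from 0 to $0.1469$ the function $B$ lies above the respective lines

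$$0.411y,\qquad0.316y+0.0021,\qquad0.2565y+0.0054,\qquad0.212y+0.0097 .$$

The first line has slope above $0.402$. Each other line $ay+c$ has $c\ge(0.402-a)^2/4$, so it lies above the parabola in (13). On $[0.1469,1/2]$ we have $B\ge0.0409>0.402^2/4$. Beyond $1/2$ the right side of (13) is negative. ∎

**Theorem 3.** *Assume the Small-Set Expansion Hypothesis. For every rational $\rho\in(0,1)$ and every $\varepsilon>0$, it is NP-hard under randomized reductions to distinguish simple networks with $Q^*\ge\rho/(2-\rho)-\varepsilon$ from those with $Q^*\le M(\rho)+\varepsilon$. Consequently no randomized polynomial-time algorithm has additive error $0.22$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* It suffices to obtain errors $O(\varepsilon)$ for small rational $\varepsilon$. Set

$$\beta=\gamma=\varepsilon,\qquad\lambda=3\varepsilon^{-3},\qquad q=\lceil(\lambda+1)/\varepsilon\rceil,\qquad k=q+1.$$

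Take $C,\zeta$ from Lemma 4. Choose $\eta\le\varepsilon$ with $2\lambda(3C+1)^2\eta\le\beta\zeta$. Take $\delta$ from the hypothesis and put $R=\lceil\lambda/(\beta\delta)\rceil$. Given $W$, build the particle network and apply Lemma 5. All parameters are constants, so this takes polynomial time.

*No case.* Let $\mu(Z)\le C/R\le C\delta$. Split $Z$ into at most $3C+1$ pieces of size at most $\lfloor\delta|V|/2\rfloor$. Any two pieces lie in a common set of measure $\delta$. Since $\delta\le2\lambda/(\beta R)$,

$$\langle1_Z,W1_Z\rangle\le(3C+1)^2\eta\delta\le\zeta/R .$$

So $W$ is expanding, and (12) gives $Q^*\le M(\rho)+4\varepsilon$.

*Yes case.* Label each node by the least mark among its particles positioned in $S$, and by 0 if there is no such particle. This is Broder's min-wise hashing [21].

Let $I=\{i:b_i\in S,\ x_i\ne0\}$, and define $I'$ in the same way from $b',x'$. Both sizes are binomial with mean $\lambda'=R\beta\delta\in[\lambda,\lambda+1]$. Label 0 has probability at most $\exp(-\lambda)\le\varepsilon$, and every other label has probability at most $\lambda'/q\le\varepsilon$. The second term of (1) is therefore at most $\varepsilon$.

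Let $I_0$ consist of the indices in $I\cap I'$ whose mark was kept. Its size is binomial with mean

$$R\beta\rho\,\|W_\gamma1_S\|^2\ \ge\ R\beta\rho\,\langle1_S,W_\gamma1_S\rangle^2/\delta\ \ge\ (1-\varepsilon)^4\rho\lambda' .$$

Condition on $b$ and $b'$, on which marks were kept, and on which marks are zero. The marks $x_i$ for $i\in I$ and $x_i'$ for $i\in I'\setminus I_0$ are then independent and uniform. The two ends of the edge receive the same label whenever the least of these marks is attained in $I_0$. By symmetry, this has probability at least

$$\frac{|I_0|}{|I|+|I'|-|I_0|}.$$

By Chebyshev's inequality, all three sizes are within $\varepsilon\lambda'$ of their means, except with probability $3/(\varepsilon^2\lambda')\le\varepsilon$. The labeling therefore has modularity at least $\rho/(2-\rho)-O(\varepsilon)$. Lemma 5 transfers it to the simple network.

Finally take $\rho=0.9$. By Lemma 6, the two cases differ by at least $9/11-0.598-O(\varepsilon)$, which exceeds $0.22$ for small $\varepsilon$. In the Yes case, an algorithm with error $0.22$ would exceed the No bound by a positive constant in expectation. Since $Q\le1$, it would exceed that bound with constant probability, and repeating it would distinguish the cases. ∎

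## V. CONCLUSIONS

This paper shows that the best known worst-case accuracy for modularity is compatible with nearly the running time of the genetic algorithm in [2]. Its contributions are i) an $O(e+n\log^2n)$ algorithm with additive error $\alpha+\varepsilon$ that is not given the number of communities, ii) a concave fitness function that replaces the $n^2$ constraints of the standard relaxation, iii) the identification of $\alpha$ as the exact additive integrality gap of that relaxation, and iv) hardness of additive error $0.22$ under the Small-Set Expansion Hypothesis.

The gain over [3] lies in the running time and in the two lower bounds. We do not claim an explicit decimal below $0.3790$, and our bounds only place $\alpha$ in $[0.302,\,0.3790)$. Evaluating it is a question about optimal Gaussian partitions, and for many cells of equal measure the Frieze–Jerrum partition is now known not to be optimal [22]. It also remains open where the polynomial-time threshold lies between $0.22$ and $\alpha$. The constants in the running time are large, and the algorithm has not been tested experimentally.
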